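\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\OK}{\mathfrak O}
\newcommand{\Fun}{\mathcal C}
\newcommand{\Uni}{\mathcal N}
\newcommand{\MSQ}{M_{S,q}}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}

\title[Galois representations and the cohomology of $\GL(n,\Z)$]{Galois representations, totally real fields, and the cohomology of $\GL(n,\Z)$}
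\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach every even two-dimensional Galois representation to a Hecke eigenclass in $H^1$ of $\GL(2,\Z)$, with coefficients of the kind that Ash and Doud built from a real quadratic field. More generally, for the analogous modules built from a totally real field of degree $n$, we show in every characteristic that the central character is the only restriction on the Hecke eigenvalues in $H^{n-1}$ of $\GL(n,\Z)$. In odd characteristic we find strong restrictions in all lower degrees, and for $n=2$ we determine them exactly.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a finite field or a Hausdorff topological field of characteristic $0$. By a Galois representation we mean a continuous homomorphism $\rho:G_\Q\to\GL(n,\F)$ that is unramified at almost all primes. If $n=2$ and $\F$ does not have characteristic $2$, then $\rho$ is even or odd according as $\det\rho$ is $1$ or $-1$ on complex conjugation. Odd irreducible two-dimensional representations over finite fields come from modular forms, by Khare and Wintenberger \cite{KW}. In the other direction, Scholze \cite{Scholze} attached Galois representations to eigenclasses in the mod $p$ cohomology of congruence subgroups of $\GL(n,\Z)$, and Caraiani and Le Hung \cite{CL} proved that these are odd. To see an even representation in cohomology, one must therefore leave the usual finite-dimensional coefficient modules.

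Ash and Doud \cite{AD} did so by means of an infinite-dimensional module $\MSQ$, made from the bases of a real quadratic field $K$. We use their notion of attachment, extended to all $n$. Let $T_{\ell,k}$ be the Hecke operator of $\diag(\ell I_k,I_{n-k})$.

\begin{definition}\label{D:attached}
Let $c\neq0$ satisfy $T_{\ell,k}c=a_{\ell,k}c$ for $1\le k\le n$ and almost all primes $\ell$. Then $\rho$ is \emph{attached} to $c$ if, for almost all $\ell$,
\[\det(I-\rho(\Frob_\ell)X)=1+\sum_{k=1}^n(-1)^ka_{\ell,k}X^k.\]
\end{definition}

Their main theorem \cite[Theorem 11.1]{AD} attaches $\ind_{G_K}^{G_\Q}\chi$ to an eigenclass in $H^1(\GL(2,\Z),\MSQ^*)$. It requires that $\F$ not have characteristic $2$, that $\chi$ have odd order and cut out a Galois extension of $\Q$, and that $\chi$ be trivial on two specified groups of principal ideals. These hypotheses force the determinant to be the quadratic character $\theta$ of $K$. Ash and Doud suggest that their definition of attachment should suit all even two-dimensional representations. We know of no later extension of their theorem.

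We define modules $M_\xi$, among them $\MSQ$, for every totally real field $K$ of degree $n\ge2$. Our results, stated fully in Sections~\ref{S:low} and~\ref{S:Galois}, are as follows.

\begin{enumerate}[(A)]
\item Let $K$ be any real quadratic field. Every even two-dimensional $\rho$ is attached to an eigenclass in $H^1(\GL(2,\Z),M_\xi^*)$, where $\xi$ depends only on $\det\rho$. For the module $\MSQ$ itself, $\rho$ is attached to an eigenclass in $H^1$ if and only if $\det\rho=\theta$.
\item For all $n$, $K$, $\xi$ and $\F$, an $n$-dimensional $\rho$ is attached to an eigenclass in $H^{n-1}(\GL(n,\Z),M_\xi^*)$ if and only if $\det\rho$ matches the central character of $M_\xi$. In characteristic $0$ the same holds in every degree $0\le i\le n-1$.
\item In odd characteristic $p$, for $\xi$ of congruence type, every degree $i<n-1$ imposes further conditions. For instance, if $K$ has no proper subfield other than $\Q$, then $\rho$ agrees up to semisimplification with a representation induced from $K$, after restriction to the Galois closure of $K(\mu_p)$. For $n=2$ we give a necessary and sufficient condition.
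\end{enumerate}

Statements (A) and (B) come from Theorem~\ref{T:exist}, which says that \emph{every} system of eigenvalues with the right central character occurs in degree $n-1$, whether or not it is of Galois origin. This has a bearing on the application to $\GL(3)$ proposed in \cite{AD}. There are uncountably many such systems, even up to changes at finitely many primes, and only countably many in the mod $p$ cohomology of congruence subgroups. So the mere occurrence of a system in $H^1(\GL(2,\Z),\MSQ^*)$ cannot be enough to transfer it to $\GL(3)$. We do not prove the Serre-type conjecture for the sum of an even representation and a character. Nor do we prove a converse to (C) when $n\ge3$.

Here is an outline of the argument. We identify the cohomology of $\GL(n,\Z)$ with the cohomology of a group $H\subseteq K^\times$ acting on functions on lattices in $K$. Ash and Doud start from an $H$-invariant eigenfunction, which is a class of degree $0$. By (C), such a function does not exist in odd characteristic when, for example, $n=2$ and $\rho$ has nonsolvable image. We construct instead an eigenfunction that has finite support, modulo scalars, in every homothety class. It can be summed over a complement to the units and scalars in $H$. No invariance under the units is needed, because their top cohomology is a module of coinvariants. The local factors of the eigenfunction are finite combinations of translates of Shintani's Whittaker function \cite{Shintani}. The last step in their construction uses the generation of $\SL(2)$ by opposite unipotents, as in Ihara's lemma.

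For (C) we use the Brauer homomorphism on Hecke algebras of Treumann and Venkatesh \cite{TV}; see also Ash \cite{Ash}. The local congruences it gives are of the kind that underlie tame norm relations for Euler systems. For $n=2$ they are familiar from Heegner points, and Groutides \cite{Groutides} has studied them integrally. We turn them into global restrictions by choosing primes with the Kummer theory of the units of $K$, in the manner of Kolyvagin.

\section{Lattices and the coefficient module $M_\xi$}

Fix a totally real field $K$ of degree $n\ge2$, with ring of integers $\OK$ and discriminant $d$. A lattice in $K$ is the $\Z$-span of a $\Q$-basis. A subscript $\ell$ denotes completion at $\ell$. To give a lattice $L$ is to give lattices $L_\ell\subset K_\ell$ for all $\ell$, almost all equal to $\OK_\ell$.

For $N\ge1$ put $\OK(N)=\Z+N\OK$. Let $Z(N)$ and $I(N)$ be the groups of nonzero rational numbers and of fractional ideals prime to $N$. Let $K(N)$ be the group of $\alpha\in K^\times$ that lie in $1+N\OK_\ell$ for all $\ell\mid N$. Let $\nu$ be the character on fractional ideals whose value on a prime of residue degree $f$ is $(-1)^{f-1}$. We evaluate characters of ideals on elements of $K^\times$ through principal ideals. Finally, let $R$ be a nonzero commutative ring.

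\begin{definition}
A \emph{homothety pair} over $R$ consists of a subgroup $H\subseteq K^\times$ containing almost all rational primes, and a character $\xi:H\to R^\times$ whose kernel contains $-1$ and a subgroup of finite index in $\OK^\times$. A \emph{level} of the pair is a positive multiple $N$ of $d$ such that $Z(N)\subseteq H$ and $\xi$ is trivial on $H\cap\OK(N)^\times$. The pair has \emph{congruence type} if $\ker\xi\supseteq K(m)\cap\ker\nu$ for some $m$.
\end{definition}

\begin{lemma}
Every homothety pair has a level, and every positive multiple of a level is a level.
\end{lemma}

\begin{proof}
The second statement is clear. Choose $e\ge1$ with $(\OK^\times)^e\subseteq\ker\xi$. By Chevalley's theorem \cite{Chevalley}, for all sufficiently divisible $N$, each unit congruent to $1$ modulo $N$ is the $2ne$-th power of a unit. Let $u\in\OK(N)^\times$, so that $u\equiv z\pmod N$ with $z\in\Z$. Taking norms gives $z^n\equiv\pm1$, and hence $u^{2n}\equiv1$. Then $u^{2n}=v^{2ne}$ for a unit $v$, and $u=\pm v^e\in\ker\xi$.
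\end{proof}

Let $Y\subset K^n$ be the set of column vectors whose entries form a $\Q$-basis of $K$. The group $\GL(n,\Q)$ acts freely on the left of $Y$, and $K^\times$ acts freely on the right. Taking the span of the entries identifies $\GL(n,\Z)\backslash Y$ with the set of lattices.

\begin{definition}
Let $M_\xi$ be the quotient of the $\GL(n,\Q)$-module $R[Y]$ by the relations $yh=\xi(h)y$ for $h\in H$. Its $R$-dual $M_\xi^*$ consists of the functions $f:Y\to R$ with $f(yh)=\xi(h)f(y)$.
\end{definition}

\begin{example}\label{E:AD}
Let $n=2$ and let $R=\F$ have characteristic different from $2$. Let $N_0$ be divisible by $d$, and by the characteristic if that is positive, and let $m\ge3$ divide $N_0$. The group $K_{S,q}$ of \cite{AD} consists of the elements of $K(m)\cap\ker\nu$ prime to $N_0$. (There $N_0$, $m$ and $\nu$ are called $pdN$, $M$ and $q^*$.) Take $H=Z(N_0)K_{S,q}$ and $\xi=\nu|_H$. This pair has congruence type and level $N_0$, and $\xi=\theta$ on $Z(N_0)$. By \cite[Section 4]{AD}, $\MSQ$ has a basis consisting of one sum
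\[\sum_{z\in Z(N_0)/(Z(N_0)\cap K_{S,q})}\theta(z)^{-1}z\bar y\]
for each $Z(N_0)$-orbit of elements $\bar y\in Y/K_{S,q}$. Sending $y$ to this sum gives an equivariant isomorphism $M_\xi\cong\MSQ$.
\end{example}

\begin{example}\label{E:Dirichlet}
Let $q$ be an $R$-valued Dirichlet character modulo $m$ with $q(-1)=1$. Take $H=Z(m)K(m)$ and $\xi(z\alpha)=q(z)$. This pair has congruence type. We denote its module by $M_q$.
\end{example}

\begin{example}\label{E:any}
Let $A_\ell\in R^\times$ be given for all $\ell\nmid N$, where $d\mid N$, and choose a prime $\lambda(\ell)$ of $K$ above each such $\ell$. Let $H$ be the group of elements prime to $N$, and put $\xi(\alpha)=\prod_\ell A_\ell^{v_{\lambda(\ell)}(\alpha)}$. This pair has level $N$, and $\xi(\ell)=A_\ell$.
\end{example}

\section{Cohomology in terms of functions on lattices}

Write $\Gamma=\GL(n,\Z)$ and $\Gamma\diag(\ell I_k,I_{n-k})\Gamma=\coprod\Gamma s_\alpha$. Let $P_\bullet$ be a resolution of $\Z$ by free $\Z[\GL(n,\Q)]$-modules. For a $\GL(n,\Q)$-module $A$, the operator $T_{\ell,k}$ acts on $\Hom_\Gamma(P_\bullet,A)$ by
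\[(T_{\ell,k}\varphi)(x)=\sum_\alpha s_\alpha^{-1}\varphi(s_\alpha x).\]
For $A=\MSQ^*$ this is the action of \cite{AD}, dual to the one on homology.

\begin{definition}
Let $\Fun$ be the module of all $R$-valued functions on lattices in $K$. It has commuting actions of $H$ and of the Hecke operators, given by
\[(hf)(L)=\xi(h)f(h^{-1}L),\qquad (T_{\ell,k}f)(L)=\sum_{L/L'\cong(\Z/\ell)^k}f(L').\]
\end{definition}

\begin{lemma}\label{L:swap}
There are Hecke equivariant isomorphisms $H^i(\Gamma,M_\xi^*)\cong H^i(H,\Fun)$. If $\ell\in H$, then $T_{\ell,n}$ acts on these groups as $\xi(\ell)$.
\end{lemma}

\begin{proof}
Let $A$ be the module of all functions $Y\to R$, with $(\gamma f)(y)=f(\gamma^{-1}y)$ and $(hf)(y)=\xi(h)f(yh^{-1})$. Each of $\Gamma$ and $H$ acts freely on $Y$, so $A$ is coinduced, and hence acyclic, for each of them. Also $A^H=M_\xi^*$ and $A^\Gamma=\Fun$. If $P'_\bullet$ is a free resolution of $\Z$ over $\Z[H]$, it follows that both maps
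\[\Hom_\Gamma(P_\bullet,M_\xi^*)\longrightarrow\Hom_{\Gamma\times H}(P_\bullet\otimes P'_\bullet,A)\longleftarrow\Hom_H(P'_\bullet,\Fun)\]
are quasi-isomorphisms. The formula for $T_{\ell,k}$ on cochains defines an operator on the middle complex. On the right it restricts to the stated operator, since the $s_\alpha y$ span the sublattices with quotient $(\Z/\ell)^k$ of the lattice spanned by $y$, once each. Finally, $T_{\ell,n}$ acts on $\Fun$ as $\xi(\ell)$ times the element $\ell^{-1}\in H$, and $H$ acts trivially on its own cohomology.
\end{proof}

The stabilizer $H_L$ in $H$ of a lattice $L$ is a subgroup of finite index in $\OK^\times$, isomorphic to $\{\pm1\}\times\Z^{n-1}$. Given $c\in H^i(H,\Fun)$, restriction to $H_L$ followed by evaluation at $L$ gives a class $c_L\in H^i(H_L,R(\xi))$.

\begin{lemma}\label{L:components}
Let $R=\F$ be a field of characteristic not $2$. A class $c$ is zero if all $c_L$ are zero, and $c_{hL}=\xi(h)c_L$ for $h\in H$. If $c_L\ne0$, then $\xi$ is trivial on $H_L$ and $c_L\in\bigwedge^i\Hom(H_L,\F)$. In particular $H^i(\Gamma,M_\xi^*)=0$ for $i\ge n$.
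\end{lemma}

\begin{proof}
The module $\Fun$ is the product, over the $H$-orbits of lattices, of the modules coinduced from the $H_L$-modules $\F(\xi)$. So the first assertion is Shapiro's lemma. The second holds because $h^{-1}$ fixes $c$. For the third, an abelian group has no cohomology with coefficients in a nontrivial character, and $H^*(H_L,\F)$ is the exterior algebra on $\Hom(H_L,\F)$.
\end{proof}

\section{Local eigenfunctions with small support}

Fix a prime $\ell$ that is invertible in $R$, and elements $a_1,\dots,a_n\in R$ with $a_n\in R^\times$. In this section lattices are $\Z_\ell$-lattices in $\Q_\ell^n$. An \emph{eigenfunction} is a function $f$ on lattices with $T_{\ell,k}f=a_kf$ for all $k$, the operators being defined by sums over sublattices as before. A translate of an eigenfunction by $\GL(n,\Q_\ell)$ is again one. We extend functions linearly to formal sums of lattices.

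Put $\Lambda_0=\Z_\ell^n$, and $\ell^\mu=\diag(\ell^{\mu_1},\dots,\ell^{\mu_n})$ for $\mu\in\Z^n$. Let $x_{ij}(t)=I+tE_{ij}$. We place $\GL(k)$ in the upper left corner of $\GL(n)$, and let $\Uni_k$ be the upper unitriangular subgroup of $\GL(k,\Q_\ell)$. Let $R'=R\otimes\Z[\mu_{\ell^\infty}]$. Fix an isomorphism $\psi:\Q_\ell/\Z_\ell\to\mu_{\ell^\infty}$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in\Uni_n$. If $t\notin\Z_\ell$, then $1-\psi(t)$ divides $\ell$, so it is a unit of $R'$.

We begin with an integral form of Shintani's formula \cite{Shintani}.

\begin{lemma}\label{L:Whittaker}
There is an $R'$-valued eigenfunction $W$ with $W(\Lambda_0)=1$ and $W(u\Lambda)=\psi(u)W(\Lambda)$ for all $u\in\Uni_n$.
\end{lemma}

\begin{proof}
Each lattice is $u\ell^\mu\Lambda_0$ with $u\in\Uni_n$ and a unique $\mu$. The character $\psi$ is trivial on the stabilizer of $\ell^\mu\Lambda_0$ in $\Uni_n$ exactly when $\mu_1\ge\dots\ge\mu_n$. For such dominant $\mu$, write the Schur Laurent polynomial of $\mu$ in terms of the elementary symmetric functions $e_1,\dots,e_{n-1},e_n^{\pm1}$, and let $s_\mu\in R$ be its value at $e_k=\ell^{k(k-1)/2}a_k$. For other $\mu$ let $s_\mu=0$. Define
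\[W(u\ell^\mu\Lambda_0)=\psi(u)\,\ell^{-\sum_i(n-i)\mu_i}s_\mu.\]
The function $T_{\ell,k}W$ also transforms by $\psi$, so it vanishes at $\ell^\mu\Lambda_0$ unless $\mu$ is dominant. Let $\mu$ be dominant. The sublattices summed by $T_{\ell,k}$ fall into Schubert cells, indexed by the $k$-element subsets $J$ of $\{1,\dots,n\}$. The cell of $J$ consists of $\ell^{\sum_{i\in J}(n-i)-k(k-1)/2}$ lattices $\ell^\mu u\ell^{1_J}\Lambda_0$ with $u\in\Uni_n$ integral, and $\psi(\ell^\mu u\ell^{-\mu})=1$. Hence, by Pieri's rule,
\[(T_{\ell,k}W)(\ell^\mu\Lambda_0)=\ell^{-k(k-1)/2}\ell^{-\sum_i(n-i)\mu_i}\sum_Js_{\mu+1_J}=a_kW(\ell^\mu\Lambda_0).\qedhere\]
\end{proof}

Let $z_k=\diag(\ell I_k,I_{n-k})$, and let $B_k$ be the group generated by $z_k,\dots,z_{n-1}$. It commutes with $\GL(k)$. Note that $B_n$ is trivial and $B_1=\{\ell^\mu:\mu_n=0\}$.

\begin{definition}
A function $f$ on lattices is \emph{$k$-small} if
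\begin{enumerate}[(i)]
\item $f(\Lambda_0)=1$, and $f(b\Lambda_0)=0$ for all $b\ne1$ in $B_k$;
\item for each lattice $\Lambda$, there are only finitely many $b\in B_k$ with $f(b\Lambda)\ne0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:local}
There is a $1$-small eigenfunction with values in $R$.
\end{theorem}

\begin{proof}
For $k=n,n-1,\dots,1$ we construct an $R'$-valued $k$-small eigenfunction $W_k$ that transforms by $\psi$ under $\Uni_k$. Take $W_n=W$, and suppose that $W_k$ has been found for some $k\ge2$. Since $B_k$ commutes with $\Uni_k$,
\begin{equation}\label{E:vanish}
W_k(b\Lambda)=0\text{ for all $b\in B_k$, if some $u\in\Uni_k$ with $\psi(u)\ne1$ fixes $\Lambda$.}
\end{equation}

Write $z=z_{k-1}$. Given $\Lambda$, choose $m\ge0$ such that all elementary matrices with parameter $t\in\ell^m\Z_\ell$ fix $\Lambda$, taking $m=0$ for $\Lambda_0$. For $i<k$, the lattice $z^j\Lambda$ is then fixed by $x_{ki}(\ell^{-1}\Z_\ell)$ if $j>m$, and by $x_{ik}(\ell^{-1}\Z_\ell)$ if $j<-m$. We will find $D\in R'[\GL(k,\Q_\ell)]$, independent of $\Lambda$, such that for all $b\in B_k$
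\begin{equation}\label{E:D}
W_k(bDz^j\Lambda)=0\ \text{ when }|j|>m,\qquad W_k(bD\Lambda_0)=W_k(b\Lambda_0).
\end{equation}
The eigenfunction $W_{k-1}(\Lambda)=W_k(D\Lambda)$ is then $(k-1)$-small. Indeed, $W_{k-1}(bz^j\Lambda)=W_k(bDz^j\Lambda)$, so \eqref{E:D} gives (i). It also gives (ii), because only finitely many $j$ matter and each $Dz^j\Lambda$ is a finite combination of lattices.

\emph{Case 1: $k\ge3$.} Take $D=1-x$ with $x=x_{k,k-1}(\ell^{-1})$. As $x$ commutes with $\Uni_{k-1}$, the function $W_{k-1}$ transforms by $\psi$ under that group. If $j>m$, then $Dz^j\Lambda=0$. If $j<-m$, then $x_{k-1,k}(\ell^{-1})$ fixes $z^j\Lambda$, and $W_k(bz^j\Lambda)=0$ by \eqref{E:vanish}. If $j\le-m$, then $x_{k-2,k}(1)$ fixes $z^j\Lambda$, and so $xz^j\Lambda$ is fixed by
\[x\,x_{k-2,k}(1)\,x^{-1}=I+E_{k-2,k}-\ell^{-1}E_{k-2,k-1}.\]
This matrix lies in $\Uni_k$ and $\psi$ is nontrivial on it, so $W_k(bxz^j\Lambda)=0$. These facts give the first part of \eqref{E:D}. The last of them, with $\Lambda=\Lambda_0$ and $j=m=0$, gives the second.

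\emph{Case 2: $k=2$.} Put $u=x_{12}(\ell^{-1})$ and $v=x_{21}(\ell^{-1})$, and let $G$ be the group generated by $u^\ell$ and $v$. It contains $\langle u^\ell,v^\ell\rangle=\SL(2,\Z)$. Since $u^{-1}$ is conjugate to $v$ under $\SL(2,\Z)$, it contains $u$. The augmentation ideal of $\Z[G]$ is generated as a left ideal by $1-v$ and $1-u^\ell$. So there are $D_1,D_2\in\Z[G]$ with
\[D_0:=D_1(1-v)=(1-u)-D_2(1-u^\ell).\]
By the first expression $D_0$ kills every lattice fixed by $v$, and by the second it kills every lattice fixed by $u$. Thus $D_0z^j\Lambda=0$ for $|j|>m$. Moreover $D_0\Lambda_0=(1-u)\Lambda_0$. Therefore $D=(1-\psi(u))^{-1}D_0$ satisfies \eqref{E:D}.

Finally, $\Z[\mu_{\ell^\infty}]$ has a $\Z$-basis containing $1$, so there is an $R$-linear map $R'\to R$ sending $1$ to $1$. Its composition with $W_1$ is the function we want.
\end{proof}

\begin{corollary}\label{C:local}
If $\ell\nmid d$, there is an $R$-valued eigenfunction $\phi_\ell$ on lattices in $K_\ell$ such that
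\begin{enumerate}[(i)]
\item $\phi_\ell(\OK_\ell)=1$, and for $t\in K_\ell^\times$ we have $\phi_\ell(t\OK_\ell)=0$ unless $t\in\ell^\Z\OK_\ell^\times$;
\item in each $K_\ell^\times$-orbit of lattices, the support of $\phi_\ell$ is finite modulo $\ell^\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify $\OK_\ell=\prod_{\lambda\mid\ell}\OK_\lambda$ with $\Lambda_0$ by choosing a basis of each factor. Since $\ell$ is unramified, each $t\in K_\ell^\times$ is the product of a matrix $\ell^\mu$ and an element of $\OK_\ell^\times$. The compact group $\OK_\ell^\times$ has finite orbits on lattices. Now apply Theorem~\ref{T:local}.
\end{proof}

\section{Constructing eigenclasses}

\begin{theorem}\label{T:exist}
Let $(H,\xi)$ be a homothety pair over $R$ of level $N$, and suppose that every prime $\ell\nmid N$ is invertible in $R$. For $\ell\nmid N$, let $a_{\ell,1},\dots,a_{\ell,n-1}\in R$ be arbitrary and let $a_{\ell,n}=\xi(\ell)$.
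\begin{enumerate}[(1)]
\item The group $H^{n-1}(\Gamma,M_\xi^*)$ contains infinitely many $R$-linearly independent classes $c$ with $T_{\ell,k}c=a_{\ell,k}c$ for all $\ell\nmid N$ and all $k$.
\item If $R$ is a field of characteristic $0$, then $H^i(\Gamma,M_\xi^*)$ contains a nonzero class with these eigenvalues for each $0\le i\le n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=Z(N)$ and $L_0=\OK(N)$. Let $E\cong\Z^{n-1}$ be the group of units in $H$ that are positive at a chosen real place. The quotient $H/ZE$ embeds in the group of fractional ideals modulo those generated by elements of $Z$. That group is free abelian, because the primes in $Z$ are unramified. Hence
\[H=Z\times E\times B\]
for some free abelian $B$. Every $H_L$ lies in $\pm E$, so the lattices $bL$, for $b\in B$, are distinct modulo $Z$.

Let $\mathcal E\subseteq\Fun$ be the $H$-submodule of functions with the prescribed eigenvalues. For $\ell\nmid N$ take $\phi_\ell$ from Corollary~\ref{C:local}. For $\ell\mid N$ let $\phi_\ell$ be the characteristic function of the single lattice $(L_0)_\ell$. Define
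\[\phi(L)=\prod_\ell\phi_\ell(L_\ell),\]
where almost all factors are $1$. Then $\phi\in\mathcal E$. It is fixed by $Z$, since $a_{\ell,n}=\xi(\ell)$ and $\xi(-1)=1$.

Fix $L$, and suppose that $\phi(\alpha L)\ne0$ with $\alpha\in K^\times$. At $\ell\mid N$ there is only one possibility for $(\alpha L)_\ell$. At $\ell\nmid N$ there are finitely many modulo $\ell^\Z$, and there is only the class of $\OK_\ell$ when $L_\ell=\OK_\ell$. So there are finitely many possibilities for $\alpha L$ modulo $Z$. In the same way, $\phi(\alpha L_0)\ne0$ implies $\alpha L_0=zL_0$ for some $z\in Z$. It follows that
\[\Psi=\sum_{b\in B}b\phi\]
is a finite sum at each lattice, and that $\Psi\in\mathcal E^{ZB}$. It also follows that $\Psi(L_0)=1$ and that $\Psi$ vanishes on the rest of the $E$-orbit of $L_0$.

For any $E$-module $A$, the Koszul resolution identifies $H^{n-1}(E,A)$ with the coinvariants $A_E$, naturally in $A$. Thus $\Psi$ defines a class in $H^{n-1}(E,\mathcal E^{ZB})$. Inflate it along $H\to E$, and let $c$ be its image in $H^{n-1}(H,\Fun)$. Since $c$ has a cocycle with values in $\mathcal E$, we have $T_{\ell,k}c=a_{\ell,k}c$. The restriction of $c$ to $E$ is the class of $\Psi$ in $\Fun_E$. As $\xi$ is trivial on $E_0=E\cap H_{L_0}$, the formula
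\[\per(f)=\sum_{u\in E/E_0}\xi(u)^{-1}f(uL_0)\]
defines a linear form on $\Fun_E$, and $\per(\Psi)=1$. So $c\ne0$.

Repeat this with the levels $N^m$, obtaining $\Psi_m$, $c_m$ and $\per_m$. Every lattice in the support of $\Psi_m$ has multiplier ring $\OK(N^m)_\ell$ at each $\ell\mid N$. Since $N>1$, this gives $\per_{m'}(\Psi_m)=0$ for $m'\ne m$. The $c_m$ are therefore independent, and Lemma~\ref{L:swap} gives (1).

For (2), note that for each $L$ the function $u\mapsto(u\Psi)(L)$ factors through a finite quotient of $E$. Let $\overline\Psi(L)$ be its average. Then $\overline\Psi\in\mathcal E^H$ and $\overline\Psi(L_0)=[E:E_0]^{-1}$. Choose $0\ne\eta\in H^i(E,R)$ and inflate it to $H$. The class $\eta\cup\overline\Psi$ has the required eigenvalues. Its component at $L_0$ restricts on $E_0$ to a nonzero multiple of $\eta|_{E_0}$, which is not zero.
\end{proof}

\section{Smith theory and Kummer theory}

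In this section and the next, $\F$ is a finite field of odd characteristic $p$. Let $\tilde K$ be the Galois closure of $K$, let $F=\tilde K(\mu_p)$, and let $\Sigma$ be the set of embeddings $K\to\tilde K$.

\begin{definition}
For a partition $\pi$ of $\Sigma$, let $K^\pi$ be the field of $x\in K$ such that $\sigma x=\tau x$ whenever $\sigma$ and $\tau$ lie in the same block. For a subfield $K'\subseteq K$, let $\pi(K')$ be the partition of $\Sigma$ according to restriction to $K'$. A lattice $\Lambda\subset\Q_\ell^\Sigma$ is \emph{$\pi$-split} if $\Lambda=\bigoplus_{J\in\pi}(\Lambda\cap\Q_\ell^J)$.
\end{definition}

Since $\pi$ refines $\pi(K^\pi)$, a $\pi$-split lattice is $\pi(K^\pi)$-split.

Let $\mathcal A$ be the polynomial ring over $\F_p$ in variables $t_1,\dots,t_n$ and $y_\sigma$, $\sigma\in\Sigma$. It acts on finite $\F_p$-linear combinations of lattices in $\Q_\ell^\Sigma$. Here $t_k$ sends a lattice to the sum of its sublattices with quotient $(\Z/\ell)^k$, and $y_\sigma$ multiplies the coordinate $\sigma$ by $\ell$. The proof of the next lemma is an instance of the Brauer homomorphism of \cite{TV}.

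\begin{lemma}\label{L:Brauer}
For each partition $\pi$ there is an ideal $\mathcal I_\pi\subset\mathcal A$ with the following properties.
\begin{enumerate}[(1)]
\item Suppose that $\mathcal I_\pi$ vanishes at the $\bar\F$-point $t_k=e_k(\beta_1,\dots,\beta_n)$, $y_\sigma=x_\sigma$. Then the $\beta$'s can be indexed by $\Sigma$ so that $\prod_{\sigma\in J}\beta_\sigma=\prod_{\sigma\in J}x_\sigma$ for all $J\in\pi$.
\item If $\ell\equiv1\pmod p$, $Q\in\mathcal I_\pi$ and $\Lambda=\prod_\sigma\ell^{\mu_\sigma}\Z_\ell$, then no $\pi$-split lattice occurs in $Q\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\in\pi$, let $P_J(X)$ be the polynomial of degree $|J|$ with constant term $1$, leading coefficient $\prod_{\sigma\in J}y_\sigma$, and new variables as its other coefficients. Let $\mathcal B$ be the polynomial ring over $\F_p$ in all the new variables and the $y_\sigma$. Define $\mathcal A\to\mathcal B$ by fixing the $y_\sigma$ and setting $1+\sum t_kX^k=\prod_JP_J(X)$. Let $\mathcal I_\pi$ be the kernel.

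The coefficients of a monic factor of a monic polynomial are integral over the coefficients of that polynomial. Applying this to the reversed polynomials shows that $\mathcal B$ is integral over $\mathcal A/\mathcal I_\pi$. So every $\bar\F$-point of $\mathcal A/\mathcal I_\pi$ extends to $\mathcal B$, which proves (1).

For (2), let $S\subset(\Z_\ell^\times)^\Sigma$ be the group of elements that act on each block by a scalar $p$-th root of unity. Its fixed lattices are the $\pi$-split ones, since $p$ is a unit in $\Z_\ell$. For an $S$-invariant formal sum $v$, let $\mathrm{Br}(v)$ be its part supported on $\pi$-split lattices. The coefficient of a $\pi$-split lattice in $t_kv$ is the sum of the coefficients of $v$ over an $S$-stable set of superlattices, and the nontrivial $S$-orbits contribute $0$ modulo $p$. Hence $\mathrm{Br}(t_kv)=t_k'\mathrm{Br}(v)$, where $t'_k$ sums over $\pi$-split sublattices only. Clearly $\mathrm{Br}$ commutes with the $y_\sigma$. A $\pi$-split sublattice is chosen block by block, so
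\[1+\sum_kt'_kX^k=\prod_{J\in\pi}\Bigl(1+\sum_{k=1}^{|J|}t_{J,k}X^k\Bigr),\]
where the $t_{J,k}$ are the Hecke operators of $\Q_\ell^J$. These commute with each other and with the $y_\sigma$, and $t_{J,|J|}=\prod_{\sigma\in J}y_\sigma$. The action of $\mathcal A$ through the $t'_k$ and $y_\sigma$ therefore factors through $\mathcal B$, and $\mathrm{Br}(Q\Lambda)=0$.
\end{proof}

For the rest of the section, $U$ is a subgroup of finite index in $\OK^\times$.

\begin{lemma}\label{L:cor}
If $U'\subseteq U$ has finite index and $\dim_{\F_p}U/U'U^p>i$, then the corestriction $H^i(U',\F)\to H^i(U,\F)$ is zero.
\end{lemma}

\begin{proof}
By the projection formula, the image is killed by cup product with every $\eta\in\Hom(U/U',\F)$. In an exterior algebra, an element killed by $i+1$ independent elements of degree $1$ is a multiple of their product. If it has degree $i$, it is zero.
\end{proof}

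Let $V\subset\tilde K^\times$ be the group generated by the $\sigma(U)$. Its torsion is contained in $\{\pm1\}$, so $V\otimes\Z_p$ is free, say of rank $r$. Fix compatible primitive roots of unity $\zeta_{p^m}$. For $\gamma\in G_{F(\mu_{p^\infty})}$ define $\kappa_\gamma\in\Hom(V,\Z_p)$ by $\gamma(v^{1/p^m})=\zeta_{p^m}^{\kappa_\gamma(v)}v^{1/p^m}$. Fix a finite Galois extension $F'$ of $\Q$ containing $F$. The following fact is standard.

\begin{lemma}\label{L:Kummer}
The $\kappa_\gamma$ with $\gamma\in G_{F'(\mu_{p^\infty})}$ form an open subgroup of $\Hom(V,\Z_p)$.
\end{lemma}

\begin{proof}
They form a closed subgroup. If it is not open, it kills a nonzero $v\in V\otimes\Z_p$. The units of $F'$ are a direct summand of $F'^\times$, so $V\otimes\Z_p$ embeds in $H^1(F',\Z_p(1))=\varprojlim F'^\times/(F'^\times)^{p^m}$. By inflation and restriction, $v$ lies in $H^1(\Gal(F'(\mu_{p^\infty})/F'),\Z_p(1))$. This is a torsion group, a contradiction.
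\end{proof}

Call $g\in G_\Q$ \emph{$p$-regular} if it has order prime to $p$ in every finite quotient. Every $g$ has a $p$-regular part in the closure of $g^\Z$, with the same eigenvalues as $g$ in any continuous representation over a finite field of characteristic $p$. A $p$-regular element of $G_F$ acts trivially on $F(\mu_{p^\infty},V^{1/p^\infty})$, since this is a pro-$p$ extension of $F$. If $\ell$ splits completely in $\tilde K$, a prime $\mathfrak l$ of $\bar\Q$ above $\ell$ identifies $K_\ell$ with $\Q_\ell^\Sigma$.

\begin{lemma}\label{L:primes}
Let $g\in G_F$ be $p$-regular, and let $N\ge1$ and $i\ge0$. There are distinct primes $\ell_1,\dots,\ell_s$, prime to $N$ and unramified in $F'$, and primes $\mathfrak l_j$ above them whose Frobenius elements agree with $g$ on $F'$, with the following property. Let $L'$ be a lattice in $K$ such that no $L'_{\ell_j}$ is $\pi(K')$-split for a subfield $K'$ of degree at least $n-i$. Then the stabilizer $U'$ of $L'$ in $U$ satisfies $\dim U/U'U^p>i$.
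\end{lemma}

\begin{proof}
Let $s$ be $r$ times the number of partitions of $\Sigma$. By Lemma~\ref{L:Kummer} there are $\gamma_1,\dots,\gamma_s\in G_{F'(\mu_{p^\infty})}$ such that any $r$ of the $\kappa_j=\kappa_{\gamma_j}$ are linearly independent. Take a partition $\pi$ and a set $T$ of $r$ indices. The homomorphisms $u\mapsto\kappa_j(\sigma u/\tau u)$, for $j\in T$ and $\sigma,\tau$ in a common block, together embed $(U/(U\cap K^\pi))\otimes\Z_p$ in a free $\Z_p$-module. So for $m$ large,
\begin{equation}\label{E:power}
\text{if all these $\kappa_j(\sigma u/\tau u)$ are divisible by $p^m$, then }u\in(U\cap K^\pi)U^p.
\end{equation}
Fix an $m$ that works for all $\pi$ and $T$. By Chebotarev's theorem, choose $\mathfrak l_j$ with Frobenius $g\gamma_j$ on $F'(\mu_{p^m},V^{1/p^m})$. Then $\ell_j\equiv1\pmod{p^m}$, and
\[v^{(\ell_j-1)/p^m}\equiv\zeta_{p^m}^{\kappa_j(v)}\pmod{\mathfrak l_j}\qquad(v\in V).\]
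In particular, $v\equiv1\pmod{\mathfrak l_j}$ implies $p^m\mid\kappa_j(v)$.

Now let $L'$ be as in the statement, and let $\pi_j$ be the finest partition for which $L'_{\ell_j}$ is split. Some partition $\pi$ equals $\pi_j$ for all $j$ in a set $T$ of $r$ indices. Our hypothesis gives $[K^\pi:\Q]<n-i$. Let $u\in U'$ and $j\in T$. The ring $\Z_{\ell_j}[u]$ preserves $L'_{\ell_j}$, and by Hensel's lemma it contains the idempotents that separate the different residues of the $\sigma u$ modulo $\mathfrak l_j$. Hence $\sigma u\equiv\tau u\pmod{\mathfrak l_j}$ for $\sigma,\tau$ in a common block of $\pi$. By \eqref{E:power}, $U'\subseteq(U\cap K^\pi)U^p$. Since $U\cap K^\pi$ has rank $[K^\pi:\Q]-1$, we obtain $\dim U/U'U^p\ge n-[K^\pi:\Q]>i$.
\end{proof}

\section{Eigenclasses of low degree in characteristic $p$}\label{S:low}

Let $(H,\xi)$ be a homothety pair of congruence type over the finite field $\F$ of odd characteristic $p$. We consider only levels $N$ with $\ker\xi\supseteq K(N)\cap\ker\nu$.

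\begin{definition}
A \emph{$\xi$-character} is a homomorphism $\chi_0:I(N)\to\bar\F^\times$, for some level $N$, that agrees with $\xi$ on $H\cap Z(N)K(N)$.
\end{definition}

On $K(N)$, a $\xi$-character equals $1$ or $\nu$. So $\chi_0=\chi\nu^\delta$, where $\delta\in\{0,1\}$ and $\chi$ is a ray class character modulo $N$. The characters $\chi$ and $\chi_0$ agree on primes of degree one. We regard $\chi$ as a character of $G_K$. For $g\in G_{\tilde K}$ we put $\chi_\sigma(g)=\chi(\tilde\sigma^{-1}g\tilde\sigma)$, where $\tilde\sigma\in G_\Q$ extends $\sigma\in\Sigma$. These are the eigenvalues of $g$ in $\ind_{G_K}^{G_\Q}\chi$.

\begin{theorem}\label{T:low}
Suppose that $\rho$ is attached to an eigenclass in $H^i(\Gamma,M_\xi^*)$. Then there is a $\xi$-character $\chi_0=\chi\nu^\delta$ with the following property. For each $g\in G_F$ there are a subfield $K'\subseteq K$ of degree at least $n-i$ and an indexing $(\beta_\sigma)_{\sigma\in\Sigma}$ of the eigenvalues of $\rho(g)$ such that
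\[\prod_{\sigma\in J}\beta_\sigma=\prod_{\sigma\in J}\chi_\sigma(g)\qquad\text{for all }J\in\pi(K').\]
\end{theorem}

\begin{proof}
View the eigenclass as $c\in H^i(H,\Fun)$. By Lemma~\ref{L:components} there is a lattice $L$ with $c_L\ne0$, and $\xi$ is trivial on $U=H_L$. Choose a level $N$ so divisible that $\OK(N)L\subseteq L$, and that for all $\ell\nmid N$ we have $L_\ell=\OK_\ell$ and the equations of Definition~\ref{D:attached} hold. For $\fa\in I(N)$, let $L(\fa)$ be the lattice with completions $L_\ell$ at $\ell\mid N$ and $\fa_\ell$ elsewhere. Its stabilizer in $H$ is $U$. Define a nonzero function
\[f:I(N)\to H^i(U,\F),\qquad f(\fa)=c_{L(\fa)}.\]
For $\alpha\in H\cap Z(N)K(N)$ we have $L(\alpha\fa)=\alpha L(\fa)$, and so $f(\alpha\fa)=\xi(\alpha)f(\fa)$. In particular $f$ factors through a finite quotient of $I(N)$. Let $\F[I(N)]$ act on such functions by translation. Its quotient by the annihilator of $f$ is a nonzero finite $\F$-algebra, so there is an $\F$-algebra map $\chi_0:\F[I(N)]\to\bar\F$ that kills this annihilator. It restricts to a $\xi$-character.

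Suppose that the conclusion fails for some $g$, which we may take to be $p$-regular. Let $x$ be the point of $\mathcal A$ at which $t_k$ is the trace of $\bigwedge^k\rho(g)$ and $y_\sigma=\chi_\sigma(g)$. By Lemma~\ref{L:Brauer}(1), for each $K'$ of degree at least $n-i$, some element of $\mathcal I_{\pi(K')}$ is nonzero at $x$. Their product $Q$ lies in all these ideals, and $Q(x)\ne0$.

Take $F'$ so large that $\rho$ and $\ind\chi$ are trivial on $G_{F'}$, and choose $\ell_1,\dots,\ell_s$ by Lemma~\ref{L:primes}. Let $Q_j$ be the operator on formal sums of lattices in $K$ that applies $Q$ to the completion at $\ell_j$. By transposition $Q_j$ is an $H$-endomorphism of $\Fun$. Put $c'=Q_1\cdots Q_sc$. In $Q_j$, the variable $t_k$ acts on $c$ as the scalar $a_{\ell_j,k}=t_k(x)$. The variable $y_\sigma$ sends $L(\fa)$ to $L(\lambda\fa)$, where $\lambda=\sigma^{-1}(\mathfrak l_j)$, and $\chi_0(\lambda)=\chi_\sigma(g)$. Thus the function $\fa\mapsto c'_{L(\fa)}$ equals $\epsilon f$ for an element $\epsilon\in\F[I(N)]$ with $\chi_0(\epsilon)=Q(x)^s\ne0$. This function is therefore not zero.

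On the other hand, $Q_1\cdots Q_sL(\fa)$ is $U$-invariant, so it is a linear combination of orbit sums $\sum_{u\in U/U'}uL'$, with $U'$ the stabilizer of $L'$ in $U$. Evaluation on such a sum is a $U$-map $\Fun\to\F$. It factors through the trace map of the module coinduced from $U'$, so on cohomology its image lies in that of the corestriction from $U'$. By Lemma~\ref{L:Brauer}(2), each $L'$ that occurs satisfies the hypothesis of Lemma~\ref{L:primes}. By Lemma~\ref{L:cor}, all these corestrictions vanish. Hence $c'_{L(\fa)}=0$ for every $\fa$, a contradiction.
\end{proof}

\begin{corollary}\label{C:low}
Keep the hypotheses of Theorem~\ref{T:low}.
\begin{enumerate}[(1)]
\item If every proper subfield of $K$ has degree less than $n-i$, for instance if $i<n/2$, then $\rho$ and $\ind_{G_K}^{G_\Q}\chi$ have the same characteristic polynomials on $G_F$.
\item If $i<n-1$, then $\rho(G_F)$ does not contain $\SL(n,\F_p)$.
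\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we must have $K'=K$. For $n=2$ this makes $\rho|_{G_F}$ reducible over $\bar\F$, which gives (2). For $n\ge3$ the group $\SL(n,\F_p)$ is perfect. If it lay in $\rho(G_F)$, each of its elements would be $\rho(g)$ for some $g$ with all $\chi_\sigma(g)=1$. Since $K'\ne\Q$, a nonempty proper subfamily of its eigenvalues would have product $1$. This fails for an element with eigenvalues $\beta,\beta^p,\dots,\beta^{p^{n-1}}$, where $\beta\in\F_{p^n}^\times$ has order $1+p+\dots+p^{n-1}$.
\end{proof}

\begin{theorem}\label{T:H0}
Let $n=2$. Then $\rho$ is attached to an eigenclass in $H^0(\Gamma,M_\xi^*)$ if and only if $\det\rho(\Frob_\ell)=\xi(\ell)$ for almost all $\ell$, and there is a $\xi$-character $\chi_0$ such that for almost all $\ell\equiv\theta(\ell)\pmod p$, the trace of $\rho(\Frob_\ell)$ equals
\[s_\ell=\begin{cases}\chi_0(\lambda)+\chi_0(\lambda')&\text{if $\ell\OK=\lambda\lambda'$,}\\ 0&\text{if $\ell$ is inert.}\end{cases}\]
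\end{theorem}

\begin{proof}
Suppose that $\rho$ is attached to $\Psi\in\Fun^H$. Lemma~\ref{L:swap} gives the determinant, and Corollary~\ref{C:low}(1) gives $\chi_0$ and the condition at split primes. It remains to show that $\tr\rho(g)=0$ when $g$ is nontrivial on $K$ and inverts $\mu_p$. We may assume that $g$ is $p$-regular, so that it inverts $\mu_{p^\infty}$ and $\kappa_{g^2}=0$.

Choose $L$ with $\Psi(L)\ne0$. Write $U=H_L=\pm u^\Z$ and put $v=u/g(u)$. Take $F'$ with $\rho(G_{F'})=1$. By Lemma~\ref{L:Kummer} there are $\gamma\in G_{F'(\mu_{p^\infty})}$ and $m$ with $p^m\nmid\kappa_\gamma(v)$. As $g$ inverts both $v$ and $\mu_{p^\infty}$, we have $\kappa_{g^{-1}\gamma g}(v)=\kappa_\gamma(v)$. Since $(g\gamma)^2=g^2(g^{-1}\gamma g)\gamma$, it follows that $\kappa_{(g\gamma)^2}(v)=2\kappa_\gamma(v)$.

Let $\ell$ be a large prime with Frobenius $g\gamma$ on $F'(\mu_{p^m},V^{1/p^m})$. It is inert in $K$, and $v^{(\ell^2-1)/p^m}$ is a nontrivial $p^m$-th root of unity in $\OK/\ell$. So the order of $v$ modulo $\ell$ is divisible by $p$. A power $u^j$ fixes a line in $L/\ell L=\OK/\ell$ exactly when $v^j\equiv1\pmod\ell$. Hence each $U$-orbit of sublattices of index $\ell$ in $L$ has size divisible by $p$. The function $\Psi$ is constant on these orbits, because $\xi|_U=1$. Therefore $\tr\rho(g)\Psi(L)=(T_{\ell,1}\Psi)(L)=0$.

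For the converse we adapt the recursion of \cite[Section 9]{AD}. Write $a_\ell=\tr\rho(\Frob_\ell)$, and enlarge the level $N$ of $\chi_0$ so that $p$ and all exceptional primes divide it. For $\ell\nmid N$ put $\Lambda_k=\Z_\ell+\ell^k\OK_\ell$. Every lattice in $K_\ell$ is $t\Lambda_k$ with $t\in K_\ell^\times$ and $k\ge0$, and it determines $k$ and the ideal $t\OK_\ell$. The sublattices of index $\ell$ in $\Lambda_0$ are the ideals of norm $\ell$, together with $\ell-\theta(\ell)$ unit multiples of $\Lambda_1$. For $k\ge1$, those in $\Lambda_k$ are $\ell\Lambda_{k-1}$, together with $\ell$ unit multiples of $\Lambda_{k+1}$. So $\Psi_\ell(t\Lambda_k)=\chi_0(t\OK_\ell)b_k$ has eigenvalues $a_\ell$ and $\xi(\ell)$ provided that
\[b_0=1,\qquad(\ell-\theta(\ell))b_1=a_\ell-s_\ell,\qquad\ell b_{k+1}=a_\ell b_k-\xi(\ell)b_{k-1}\quad(k\ge1).\]
By hypothesis these equations can be solved in $\bar\F$.

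Let $X$ be the set of lattices that agree with $\OK(N)$ at all $\ell\mid N$, and put $\Psi(L)=\prod_{\ell\nmid N}\Psi_\ell(L_\ell)$ on $X$. For $h\in H$, the translate $hX$ is disjoint from $X$ unless $h\in Z(N)K(N)$. In that case $hX=X$ and $\Psi(hL)=\chi_0(h)\Psi(L)=\xi(h)\Psi(L)$. We may thus extend $\Psi$ to $HX$ by this rule, and by zero elsewhere. The result is an $H$-invariant eigenfunction for all $\ell\nmid N$, with $\Psi(\OK(N))=1$. Composing it with an $\F$-linear map $\bar\F\to\F$ that fixes $1$ finishes the proof.
\end{proof}

\section{Galois representations}\label{S:Galois}

Once again $\F$ is any finite field, characteristic $2$ included, or a Hausdorff topological field of characteristic $0$.

\begin{theorem}\label{T:mainn}
Let $K$ be a totally real field of degree $n\ge2$, let $(H,\xi)$ be a homothety pair over $\F$, and let $\rho:G_\Q\to\GL(n,\F)$ be a Galois representation. Then $\rho$ is attached to a Hecke eigenclass in $H^{n-1}(\GL(n,\Z),M_\xi^*)$ if and only if $\det\rho(\Frob_\ell)=\xi(\ell)$ for almost all $\ell$. In characteristic $0$ the same is true of $H^i$ for each $0\le i\le n-1$. For every $\rho$ and every $K$ there is a pair satisfying this condition.
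\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{L:swap}. If it holds, choose a level divisible by the primes where it fails, by the primes where $\rho$ ramifies, and by the characteristic if that is positive. Apply Theorem~\ref{T:exist} with $a_{\ell,k}=\tr\bigwedge^k\rho(\Frob_\ell)$. The last assertion is Example~\ref{E:any}.
\end{proof}

Since Theorem~\ref{T:exist} allows arbitrary eigenvalues, the theorem also holds if the usual factors $\ell^{k(k-1)/2}$ are inserted in Definition~\ref{D:attached}. The condition then reads $\det\rho(\Frob_\ell)=\ell^{n(n-1)/2}\xi(\ell)$.

We end with the case $n=2$. A \emph{ring class character} will mean a character of some $I(N)$ that is trivial on $Z(N)K(N)$. We write $\omega$ for the mod $p$ cyclotomic character.

\begin{theorem}\label{T:main}
Let $K$ be a real quadratic field with discriminant $d$ and character $\theta$, and let $\rho:G_\Q\to\GL(2,\F)$ be a Galois representation.
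\begin{enumerate}[(1)]
\item If $\rho$ is even, or if $\F$ has characteristic $2$, then $\rho$ is attached to a Hecke eigenclass in $H^1(\GL(2,\Z),M_\xi^*)$ for a pair $(H,\xi)$ depending only on $\det\rho$. When $\det\rho$ has finite order, one may take $M_\xi=M_q$ with $q=\det\rho$.
\item Let $\MSQ$ be any of the modules of Example~\ref{E:AD}. Then $\rho$ is attached to a Hecke eigenclass in $H^1(\GL(2,\Z),\MSQ^*)$ if and only if $\det\rho=\theta$. In characteristic $0$ the same is true of $H^0$.
\item Let $\F$ have odd characteristic $p\ne d$. Then $\rho$ is attached to a Hecke eigenclass in $H^0(\GL(2,\Z),\MSQ^*)$ if and only if $\det\rho=\theta$ and there is an $\bar\F$-valued ring class character $\chi$ such that $\rho$ and $\ind_{G_K}^{G_\Q}\chi$ have the same trace on $\ker(\theta\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{T:mainn} and Examples~\ref{E:AD}--\ref{E:any}. In (1), a determinant of finite order is a Dirichlet character $q$, and the hypothesis gives $q(-1)=1$.

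For (3) we use Theorem~\ref{T:H0}. By Chebotarev's theorem, its condition on traces says that $\tr\rho=\tr\ind\chi$ on $\ker(\theta\omega)$, for some $\xi$-character $\chi\nu^\delta$. If $\chi$ is a ring class character, then $\chi\nu$ is a $\xi$-character, which proves sufficiency. Conversely, suppose that $\rho$ is attached to an eigenclass. As $p$ is odd, equality of traces on the group $\ker(\theta\omega)$ implies equality of determinants there. Now
\[\det(\ind\chi)(\Frob_\ell)=\theta(\ell)\chi(\ell\OK)=\theta(\ell)^\delta,\]
whereas $\det\rho=\theta$. Since $d\ne p$, the field $K$ is not contained in $\Q(\mu_p)$, so $\theta$ is nontrivial on $\ker(\theta\omega)$. Hence $\delta=1$. Then $\chi$ is trivial on $Z(N)$ as well as on $K(N)$, so it is a ring class character.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ash}
Avner Ash.
\newblock Smith theory and {H}ecke operators.
\newblock {\em J. Algebra}, 259(1):43--58, 2003.

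\bibitem{AD}
Avner Ash and Darrin Doud.
\newblock Even {G}alois representations and the cohomology of {${\rm GL}(2,\mathbb Z)$}.
\newblock arXiv:1702.07417, 2017.

\bibitem{CL}
Ana Caraiani and Bao~V. Le~Hung.
\newblock On the image of complex conjugation in certain {G}alois representations.
\newblock {\em Compos. Math.}, 152(7):1476--1488, 2016.

\bibitem{Chevalley}
Claude Chevalley.
\newblock Deux th\'eor\`emes d'arithm\'etique.
\newblock {\em J. Math. Soc. Japan}, 3:36--44, 1951.

\bibitem{Groutides}
Alexandros Groutides.
\newblock Integral structures in smooth {${\rm GL}_2(\mathbf Q_p)$}-representations and zeta integrals.
\newblock arXiv:2401.10870, 2024.

\bibitem{KW}
Chandrashekhar Khare and Jean-Pierre Wintenberger.
\newblock Serre's modularity conjecture. {I}, {II}.
\newblock {\em Invent. Math.}, 178(3):485--504 and 505--586, 2009.

\bibitem{Scholze}
Peter Scholze.
\newblock On torsion in the cohomology of locally symmetric varieties.
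\newblock {\em Ann. of Math. (2)}, 182(3):945--1066, 2015.

\bibitem{Shintani}
Takuro Shintani.
\newblock On an explicit formula for class-1 ``{W}hittaker functions'' on {$GL_n$} over {$P$}-adic fields.
\newblock {\em Proc. Japan Acad.}, 52(4):180--182, 1976.

\bibitem{TV}
David Treumann and Akshay Venkatesh.
\newblock Functoriality, {S}mith theory, and the {B}rauer homomorphism.
\newblock {\em Ann. of Math. (2)}, 183(1):177--228, 2016.

\end{thebibliography}

\end{document}
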